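\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\stot}{\sigma_{\mathrm{tot}}}
\newcommand{\sel}{\sigma_{\mathrm{el}}}
\newcommand{\sinel}{\sigma_{\mathrm{inel}}}
\newcommand{\BI}{B_{\mathrm{I}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Unitarity bounds relating the cross-sections to the full slope of the diffraction peak}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The MacDowell-Martin bound constrains the slope of the imaginary part of the elastic amplitude, whereas experiments measure the slope $B$ of the
differential cross-section. From analyticity and crossing we derive a sum rule which connects the two slopes. It gives the bound
$\av{\stot}^{2}\leq 18\pi\av{B}\av{\sel}$, and hence $\av{\sinel}\leq 4.5\,\pi\av{B}$, for explicit energy averages, up to corrections which
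fall as a power of energy. The real part of the amplitude is not assumed to be small, and the constant is optimal. Without averaging the bound
is false, even for arbitrarily small $\rho$. For a crossing-even amplitude two further coefficients of the diffraction cone, if they obey a
simple inequality, lower $18\pi$ to $16.18\,\pi$. If the cone is exponential to order $t^{n}$, the constant tends exponentially in $n$ to the
value $16\pi$ used in phenomenology.
\end{abstract}

\section{Introduction}
The elastic, inelastic and total cross-sections of a hadron collision cannot vary independently of the width of the diffraction peak. With the
normalization $\stot=\im T(s,0)$, $d\sigma/dt=|T(s,t)|^{2}/16\pi$, MacDowell and Martin [1] deduced from unitarity that at high energy
\begin{equation}\label{MM}
\stot^{2}\leq 18\pi\,\BI\,\sel,\qquad \BI\equiv 2\,\frac{\partial}{\partial t}\ln \im T(s,t)\Big|_{t=0}.
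\end{equation}
Samokhin [2], using an argument of Ref.~[3], turned Eq.~(\ref{MM}) into relations between elastic and inelastic quantities, among them
\begin{equation}\label{Sam}
\sinel\leq\stot\Big(1-\frac{\stot}{18\pi \BI}\Big)\leq\frac{9\pi}{2}\,\BI,\qquad \sinel-\sel\leq\frac{9\pi}{4}\,\BI .
\end{equation}
The slope $\BI$ is not the one which is measured. The differential cross-section gives the full slope
\begin{equation}\label{B}
B\equiv\frac{\partial}{\partial t}\ln\frac{d\sigma}{dt}\Big|_{t=0}=\BI+\frac{2\rho}{1+\rho^{2}}\,
\frac{\partial}{\partial t}\frac{\re T}{\im T}\Big|_{t=0},\qquad \rho=\frac{\re T(s,0)}{\im T(s,0)}.
\end{equation}
In applications of Eq.~(\ref{MM}) the last term is dropped [2,\,4,\,5]. Smallness of $\rho$ does not justify this, because the derivative
which multiplies $\rho$ may be large. The analysis of the \textit{pp} data in Ref.~[2], and in its recent continuation [6], rests on a stronger
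approximation. A cone which is exponential at all relevant $t$, with $\rho^{2}$ neglected, gives
\begin{equation}\label{exp}
\stot^{2}\approx16\pi B\,\sel,\qquad \sinel\lesssim 4\pi B .
\end{equation}
Thus the rigorous relations involve an unmeasured slope, and the relations for the measured slope are approximate.

Analyticity in energy is the natural tool for controlling the real part. When the Froissart bound is saturated and the amplitude is
crossing-even and obeys the scaling law of Ref.~[7], the real part in the cone is asymptotically given by Martin's formula [8]. Cornille and
Martin compared the asymptotic widths of the particle and antiparticle peaks [9]. Dispersion relations for $\partial T/\partial t$ have been
used to compute the slope of the real part from a parametrization of $\BI$ [10]. We are not aware of an earlier inequality of the form
(\ref{MM}) for $B$ which is free of assumptions on the $t$-dependence of the phase.

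Here we obtain such an inequality. The main step is the sum rule
\[
\av{B}\,\av{\stot}=\av{\stot\BI},
\]
where the brackets denote an average over energy with the Poisson kernel, and the corrections fall as a power of energy. Although the last term
of Eq.~(\ref{B}) can be large at a given energy, it drops out of this relation. As a result Eqs.~(\ref{MM}) and (\ref{Sam}) hold for the
averaged \textit{full} slope with unchanged constants. Several of the tools are standard. Positivity has long been used to control the zeros and
the logarithm of the forward amplitude [11,\,12], energy averages enter the rigorous forms of the Froissart bound [13,\,14], and optimization
over partial waves is reviewed in Refs.~[15,\,16]. What we add is the sum rule, its extension to the higher coefficients of the cone, and the
bounds which follow from them.

Section 2 contains the assumptions, the sum rule and the bound. In Section 3 we show by examples that the constant cannot be improved and
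that the averaging cannot be omitted. In Section 4 we derive the correlations among the cross-sections and $B$, and use the shape of the cone to
close the gap between $18\pi$ and $16\pi$. The results and their limitations are discussed in Section 5.

\section{The MacDowell-Martin bound for the full slope}
As in Refs.~[1,\,2], spin and the Coulomb interaction are neglected. Let $T_{+}$ and $T_{-}$ be the particle-particle and
antiparticle-particle amplitudes for particles of mass $m$. The laboratory energy $E$, the laboratory momentum $p$, the c.m.\ momentum $k$ and the
crossing variable $\nu$ are given by
\[
s=2m(E+m),\quad p^{2}=E^{2}-m^{2},\quad k^{2}=\frac{m(E-m)}{2},\quad \nu=E+\frac{t}{4m}.
\]
We write $\Ot(g)$ for a quantity bounded in modulus by $Cg$ times a fixed power of the logarithm of the energy. The constant and the power
depend only on the amplitude. We assume the following for some $E_{0}>2m$.

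(i) \textit{Unitarity.} For both reactions and $E\geq E_{0}$,
\begin{equation}\label{pw}
T=\sum_{l}w_{l}h_{l}P_{l}\Big(1+\frac{t}{2k^{2}}\Big),\quad \sel=\sum_{l}w_{l}|h_{l}|^{2},\quad |h_{l}|^{2}\leq a_{l}\equiv\im h_{l},
\end{equation}
where $w_{l}=4\pi(2l+1)/k^{2}$ and the series converges in a neighbourhood of $t=0$. For identical particles $l$ is even and $w_{l}$ is doubled.

(ii) \textit{Analyticity and crossing} [17,\,18]. There is a function $f(\nu,t)$, analytic for $\nu$ in
$D=\{\im\nu>0,\ |\nu|>E_{0}\}$ and $t$ near zero, whose boundary values at real $t$ are
\begin{equation}\label{cross}
T_{+}(E,t)=\frac{\nu}{p}\,f(\nu,t),\qquad T_{-}(E,t)=-\frac{\nu}{p}\,[f(-\nu,t)]^{*}.
\end{equation}
Thus $2m\nu f$ is the usual invariant amplitude.

(iii) \textit{Regularity.} The function $f$ is continuously differentiable up to the boundary of $D$. At $t=0$ the functions $f$,
$f_{t}\equiv\partial f/\partial t$ and $\nu\,\partial f/\partial\nu$ are $\Ot(1)$ in $D$, and $1/\stot=\Ot(1)$ for both reactions.

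The conditions on $f$ and $f_{t}$ are bounds of the Froissart type. The other two are additional: they exclude rapid oscillations in energy and
a power-like fall of $\stot$. The first of these will be relaxed below. When the argument $t$ is omitted, it is zero.

For a point $z\in D$ with $y=\im z$ we define the average of an observable $X$ over the two reactions by
\begin{equation}\label{av}
\av{X}=\int_{E_{0}}^{\infty}\!dE\,[W(E)X_{+}(E)+W(-E)X_{-}(E)],\quad W(\nu)=\frac{y}{\pi(\nu-z)(\nu-z^{*})}.
\end{equation}
The kernel $W$ is positive on the real axis and has unit integral over it. The main case is $z=iy$, for which
\begin{equation}\label{sech}
\av{X}=\frac{1}{\pi}\int_{E_{0}}^{\infty}\frac{dE}{E\cosh\ln(E/y)}\;\frac{X_{+}(E)+X_{-}(E)}{2}.
\end{equation}
This is a window of fixed width in $\ln s$ centred at $E=y$. For any $z$ we have $W(\pm E)\leq4/(\pi|z|)$ if $E<|z|/2$, and
$W(\pm E)\leq4|z|/(\pi E^{2})$ if $E>2|z|$. Hence, uniformly in $\arg z$,
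\begin{equation}\label{est}
0\leq1-\av{1}=O(1/|z|),\qquad \av{\Ot(1)}=\Ot(1),\qquad \av{\Ot(1/E)}=\Ot(1/|z|).
\end{equation}

Let $H(\nu)=\Ot(1)$ be analytic in $D$ and continuous up to the boundary. We integrate $HW$ along the boundary of $D$. The arc at infinity does
not contribute, and the residue of $W$ at $z$ is $1/(2\pi i)$. Therefore
\begin{equation}\label{Poisson}
H(z)=\av{H(\pm E)}+R_{H},\qquad |R_{H}|\leq\frac{E_{0}\,y}{(|z|-E_{0})^{2}}\max_{|\nu|=E_{0}}|H|,
\end{equation}
where the two signs refer to the two reactions. The term $R_{H}=O(1/|z|)$ comes from the small semicircle. It contains the whole effect of low
energies, poles and unphysical cuts.

We first apply Eq.~(\ref{Poisson}) to $H=f$. By Eq.~(\ref{cross}), $f(\pm E)=(p/E)(i\pm\rho)\stot$, so that
\begin{equation}\label{fz}
f(z)=i\av{\stot}+\Delta(z)+\Ot(1/|z|),\qquad \Delta(z)\equiv\av{\pm\rho\,\stot}.
\end{equation}
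The real interval of half-length $y$ centred at $\re z$ has weight $1/2$ and lies in $|\nu|\leq2|z|$. Together with $1/\stot=\Ot(1)$ and
Eq.~(\ref{est}), this shows that for large $|z|$ the average $\av{\stot}$ exceeds a constant times a fixed negative power of $\ln(|z|/m)$.
By Eq.~(\ref{fz}) the same holds for $\im f(z)$. We can thus increase $E_{0}$ so that
\begin{equation}\label{nozero}
\im f>0,\qquad 1/f=\Ot(1)
\end{equation}
in $D$ and on its boundary. This changes the averages only by $O(1/|z|)$, and we suppose it done.

Next we differentiate Eq.~(\ref{cross}) with respect to $t$ at fixed $E$:
\begin{align}
B&=2\,\re\frac{f_{t}(\pm E)}{f(\pm E)}+\frac{1}{2m}\frac{d}{dE}\ln|Ef(\pm E)|,\label{k1}\\
\frac{p}{E}\,\stot\BI&=2\,\im f_{t}(\pm E)+\frac{1}{2mE}\frac{d}{dE}\,[E\,\im f(\pm E)].\label{k2}
\end{align}
The last terms are kinematical and are $\Ot(1/E)$ by (iii). Owing to Eq.~(\ref{nozero}), Eq.~(\ref{Poisson}) applies to the ratio
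$S=2f_{t}/f$ as well as to $f_{t}$. It gives
\begin{equation}\label{two}
\re S(z)=\av{B}+\Ot(1/|z|),\qquad 2\,\im f_{t}(z)=\av{\stot\BI}+\Ot(1/|z|).
\end{equation}
The imaginary part of the identity $2f_{t}=Sf$ reads $2\,\im f_{t}=\re S\,\im f+\im S\,\re f$. Inserting Eqs.~(\ref{fz}) and (\ref{two}) and
using $S=\Ot(1)$, we obtain the sum rule
\begin{equation}\label{sum}
\av{\stot\BI}=\av{B}\av{\stot}+\Ot(|\Delta(z)|+1/|z|).
\end{equation}

The quantity $\Delta$ involves only forward observables. It is small in each of the following cases.

(a) Let $z=iy$. Then $\Delta$ is determined by the difference $(\rho\,\stot)_{+}-(\rho\,\stot)_{-}$. It vanishes if the two forward
amplitudes coincide, whatever the size of $\rho$. If the difference is $O(E^{-\gamma})$ with $0<\gamma<1$, as for Reggeon exchange, then
$\Delta=O(y^{-\gamma})$. A crossing-odd amplitude at $t\neq0$ is allowed.

(b) Let $\rho_{+}$ and $\rho_{-}$ have the same sign at some energy $E$. Then $\re f(E)$ and $\re f(-E)$ have opposite signs, and so
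$\re f(z)=0$ at some point of the semicircle $|z|=E$. At that point $\Delta=\Ot(1/E)$ by Eq.~(\ref{fz}). This covers a forward odderon, as long
as it does not make the signs of $\rho_{+}$ and $\rho_{-}$ differ.

The restriction on oscillations can now be relaxed to $\partial f/\partial\nu=\Ot(1)$. Up to $\Ot(1/E)$, the kinematical terms in
Eqs.~(\ref{k1}) and (\ref{k2}) are derivatives of functions which are $\Ot(1)$. The total variation of $W$ is $2/(\pi y)$, so integration by parts
shows that their averages are $\Ot(1/y)$. Equation (\ref{sum}) then holds with $1/y$ in place of $1/|z|$, which in case (a) is no change.

It remains to use unitarity. Put $u_{l}=[l(l+1)+1/2]/k^{2}$. This is the midpoint of the interval $[l^{2},(l+1)^{2}]/k^{2}$, of length
$w_{l}/4\pi$, and these intervals tile the half-line. For identical particles we use the intervals $[l(l-1),(l+1)(l+2)]/k^{2}$ and their
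midpoints $u_{l}=[l(l+1)+1]/k^{2}$. The value of a convex function at a midpoint does not exceed its mean over the interval. Hence, for
$Q\geq0$ with $Q^{2}$ convex, $\sum w_{l}Q^{2}(u_{l})\leq4\pi\int_{0}^{\infty}Q^{2}du$. For any function $q\leq Q$, the positivity of $a_{l}$ and the
Cauchy-Schwarz inequality in $l$ and $E$ now give
\begin{equation}\label{CS}
\Big\langle\sum_{l}w_{l}a_{l}\,q(u_{l})\Big\rangle\leq\Big(4\pi\av{\sel}\int_{0}^{\infty}Q^{2}(u)\,du\Big)^{1/2}.
\end{equation}
Let $M_{j}=\sum w_{l}a_{l}u_{l}^{j}$. Then $M_{0}=\stot$ and, since $P_{l}'(1)=l(l+1)/2$, $M_{1}=2\stot\BI+\Ot(1/E)$. We take the profile of
Ref.~[1], $q=U-u$ and $Q=\max(q,0)$, with $U=3\av{M_{1}}/\av{M_{0}}$. Equation (\ref{CS}) becomes
$\av{M_{0}}^{3}\leq9\pi\av{\sel}\av{M_{1}}$. Substituting the sum rule (\ref{sum}) and using $1/\av{\stot}=\Ot(1)$, we arrive at the main result:
\textit{under assumptions} (i)--(iii),
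\begin{equation}\label{main}
\av{B}\geq\frac{\av{\stot}^{2}}{18\pi\av{\sel}}-\varepsilon,\qquad 0\leq\varepsilon=\Ot(|\Delta(z)|+1/|z|).
\end{equation}
In cases (a) and (b) the correction $\varepsilon$ falls as a power of energy.

\section{Saturation and violation of the bound}
The amplitudes of this section describe distinguishable particles and satisfy (i)--(iii), with exact partial wave inequalities. We put
$x=\cos\theta=1+t/2k^{2}$, so that
\begin{equation}\label{nux}
\nu=\frac{3E+m}{4}+\frac{E-m}{4}\,x .
\end{equation}
We will use the fact that a product of functions with non-negative Legendre coefficients again has non-negative coefficients.

To saturate Eq.~(\ref{main}), take the crossing-even amplitude
\begin{equation}\label{ex1}
f=i\sigma\varphi(t),\qquad \varphi(t)=\frac{8J_{2}(R\sqrt{-t})}{-R^{2}t},\qquad \sigma=2\pi R^{2}\alpha,\quad0<\alpha<1.
\end{equation}
Up to a positive factor, $\varphi$ is the three-dimensional Fourier transform of $\sqrt{R^{2}-r^{2}}$, $r<R$. Its Legendre coefficients are
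therefore positive multiples of $\int_{0}^{R}\sqrt{R^{2}-r^{2}}\,j_{l}^{2}(kr)\,r^{2}dr$. With Eq.~(\ref{nux}) this gives $h_{l}=ia_{l}$ and
\[
a_{l}=\frac{\sigma}{16\pi}\int_{-4k^{2}}^{0}dt\,\frac{\nu}{p}\,\varphi(t)P_{l}(x)\geq0 .
\]
Consider any sequence with $E\to\infty$ and $l/k\to b\in[0,\infty]$. At fixed $t<0$ the polynomial $P_{l}$ tends to $J_{0}(b\sqrt{-t})$, or to zero if
$b=\infty$. Since $\varphi=O(|t|^{-5/4})$ is integrable, dominated convergence gives $a_{l}\to\alpha\max(1-b^{2}/R^{2},0)$. Hence $a_{l}<1$ for all
$l$ above some $E_{0}$, and (i) holds. As $E\to\infty$,
\[
\stot\to2\pi R^{2}\alpha,\qquad \sel\to\frac{\sigma^{2}}{16\pi}\int_{-\infty}^{0}\varphi^{2}dt=\frac{4\pi}{3}R^{2}\alpha^{2},\qquad B\to\frac{R^{2}}{6}.
\]
The averages have the same limits, and these satisfy $\stot^{2}=18\pi B\sel$. So the constant $18\pi$ is optimal for every value of
$\sel/\stot=2\alpha/3$ between 0 and $2/3$.

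We now show that the bound fails at fixed energy. Let $0<\delta<\pi/4$ and
\begin{equation}\label{ex2}
f=i\lambda\Big[\frac{e^{\delta\chi(\nu)}}{(1-b_{1}t/6)^{3}}+\eta\,\frac{e^{-(\pi-\delta)\chi(\nu)/2}}{(1-b_{2}t/6)^{3}}\Big],\qquad
\chi(\nu)=\frac{\cos\ln(-i\nu/m)}{\sinh(\pi/2)},
\end{equation}
with positive constants $\lambda$, $\eta$, $b_{1}$, $b_{2}$. The function $\chi$ is bounded in the upper and right half-planes. Moreover,
$\chi(-E)=\chi^{*}(E)$ and $\im\chi(E)=\sin\ln(E/m)$. Thus $T_{+}=T_{-}$, conditions (ii) and (iii) hold, and for small $\eta$ we have
$|\rho|\leq\tan2\delta$ at all energies.

To verify (i) we use an order relation of the kind employed by Kupsch [19]. We write $F\prec G$ if each Legendre coefficient of $F$ is bounded
in modulus by that of $G$. Multiplication by $x$ preserves this relation. Each of the two terms of $T$ is a positive multiple of $iG(x)\psi(x)$,
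where
\[
\psi=(\zeta-x)^{-3},\qquad \zeta=1+\frac{3}{b_{j}k^{2}},\qquad G=\frac{\nu}{p}\,e^{\kappa\chi(\nu)},
\]
and $\kappa=\delta$ or $-(\pi-\delta)/2$. Apart from the factor $2l+1$, the Legendre coefficients of $(\zeta-x)^{-2}$ and $\psi$ are the positive
numbers $-Q_{l}'(\zeta)$ and $Q_{l}''(\zeta)/2$, where $Q_{l}$ is the Legendre function of the second kind. The Legendre equation
$(\zeta^{2}-1)Q_{l}''=-2\zeta Q_{l}'+l(l+1)Q_{l}$ gives $-Q_{l}'\leq(\zeta-1)Q_{l}''$. Since $x\psi=\zeta\psi-(\zeta-x)^{-2}$ has non-negative
coefficients, it follows that
\begin{equation}\label{prec}
x\psi\prec\zeta\psi,\qquad (1-x)\psi=(\zeta-x)^{-2}-(\zeta-1)\psi\prec(\zeta-1)\psi .
\end{equation}
By Eq.~(\ref{nux}), $\re\nu>0$ in the disc $|x|\leq2$, so $G$ is analytic there and bounded uniformly in $E$. Hence
$G(x)=G(1)+(1-x)\sum g_{n}x^{n}$ with $|g_{n}|\leq C2^{-n}$, and for $\zeta<2$ Eq.~(\ref{prec}) yields
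\[
[G(x)-G(1)]\,\psi\prec\frac{C(\zeta-1)}{1-\zeta/2}\,\psi .
\]
The partial waves of $G\psi$ are therefore those of $\psi$ multiplied by $G(1)+O(1/E)$, uniformly in $l$. The modulus of $G(1)$ is bounded
above and away from zero, and $|\arg G(1)|\leq(\pi-\delta)/2$. For large $E$ both terms thus contribute to $h_{l}$ inside a fixed sector of the upper
half-plane, so that $|h_{l}|\leq C_{1}a_{l}$. Also $|h_{l}|\leq\int|T|\,dt/16\pi\leq C_{2}\lambda$. The constants do not depend on $l$, $E$ or
$\lambda$, and (i) holds for $\lambda\leq1/(C_{1}C_{2})$.

At the energies $\ln(E/m)=\pi/2+2\pi n$ we have $\chi=i$, and Eq.~(\ref{k1}) gives
\begin{equation}\label{neg}
B=b_{1}-(b_{2}-b_{1})\,\frac{\eta\,[\sin(\delta/2)-\eta]}{1-2\eta\sin(\delta/2)+\eta^{2}}+O(1/E).
\end{equation}
For $\eta<\sin(\delta/2)$ and large $b_{2}/b_{1}$ this is negative. So $B$ can be negative at arbitrarily high energies for a crossing-even
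amplitude with arbitrarily small $\rho$. In particular, (i)--(iii) do not allow one to replace $\BI$ by $B$ in Eqs.~(\ref{MM}) and (\ref{Sam}) at
fixed energy.

The same proof applies to Eq.~(\ref{ex2}) with the constant $\chi=i$, in which case $T_{-}$ is obtained from $T_{+}$ by $\chi\to-i$. Then
$\rho_{-}=-\rho_{+}$, Eq.~(\ref{neg}) holds for both reactions at all energies, and $\av{B}$ has a negative limit. Hence the term $\Delta$ in
Eq.~(\ref{main}) cannot be omitted either.

\section{Correlations among the averaged cross-sections and the cone parameters}
With $\beta=18\pi(\av{B}+\varepsilon)$, Eq.~(\ref{main}) reads $\av{\stot}^{2}\leq\beta\av{\sel}$. The average is linear, so
$\av{\stot}=\av{\sel}+\av{\sinel}$ and the algebra of Ref.~[2] carries over:
\begin{equation}\label{c1}
\av{\sinel}\leq\av{\stot}\Big(1-\frac{\av{\stot}}{\beta}\Big)\leq\frac{\beta}{4},\qquad \av{\sinel}-\av{\sel}\leq\frac{\beta}{8},
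\end{equation}
\begin{equation}\label{c2}
\frac{\av{\sel}}{\av{\stot}}\geq\frac{\av{\stot}}{\beta}\geq\frac{1}{2}\Big(1-\sqrt{1-4\av{\sinel}/\beta}\,\Big).
\end{equation}
These relations contain the full slope. The limits $\beta/4$ and $\beta/8$ are attained asymptotically by the amplitude (\ref{ex1}) with
$\alpha=3/4$ and $\alpha=3/8$ respectively.

The constant in $\beta$ still exceeds that of Eq.~(\ref{exp}) by $12.5\%$. By Section 3, lowering it requires more information. Such
information is contained in the next coefficients of the cone,
\begin{equation}\label{cone}
\ln\frac{d\sigma}{dt}=\ln\frac{d\sigma}{dt}\Big|_{t=0}+Bt+B_{2}t^{2}+B_{3}t^{3}+\ldots,
\end{equation}
a form which has been fitted to the LHC data up to the cubic term [20]. In the rest of this section we take $T_{+}=T_{-}$ and $z=iy$. We also
extend (iii) to some order $n$: $f$ is $n$ times continuously differentiable up to the boundary, and
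$(\nu\partial_{\nu})^{r}\partial_{t}^{j}f=\Ot(1)$ at $t=0$ for $r+j\leq n$.

Under these conditions the $t$-derivatives at fixed $E$ and at fixed $\nu$ differ by $\Ot(1/E)$. Let $A_{j}=\partial_{t}^{j}\im T|_{t=0}$. The real part of
$\partial_{t}^{j}f$ is odd on the real axis, so Eqs.~(\ref{Poisson}) and (\ref{nozero}) give
\[
\partial_{t}^{j}f(iy)=i\av{A_{j}}+\Ot(1/y),\qquad 2\,\re\partial_{t}^{j}\ln f(iy)=j!\,\av{B_{j}}+\Ot(1/y),
\]
where $B_{1}=B$ and $j\geq1$ in the second relation. The derivatives of $\ln f$ and the ratios $\partial_{t}^{j}f/f$ are real polynomials in one
another, and the first relation shows that these ratios are real up to $\Ot(1/y)$. We obtain the generalized sum rule
\begin{equation}\label{sumn}
\sum_{j\geq0}\av{A_{j}}\frac{t^{j}}{j!}=\av{\stot}\exp\Big(\frac{1}{2}\sum_{j\geq1}\av{B_{j}}\,t^{j}\Big),
\end{equation}
valid for each coefficient through $t^{n}$ up to $\Ot(1/y)$. Thus the average of the logarithm of $d\sigma/dt$ determines the shape of the
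averaged imaginary part near $t=0$.

From $P_{l}^{(j)}(1)=\prod_{r=0}^{j-1}[l(l+1)-r(r+1)]/(2^{j}j!)$ we see that $4^{j}j!A_{j}$ equals $M_{j}$ plus lower moments with coefficients
$O(1/E)$. By induction, $M_{j}=4^{j}j!A_{j}+\Ot(1/E)$. Equation (\ref{main}) and $\sel\leq\stot$ show that $\av{B}>0$ and $1/\av{B}=\Ot(1)$ at large $y$.
Equation (\ref{sumn}) then gives $\av{M_{j}}=\av{\stot}(2\av{B})^{j}\mu_{j}+\Ot(1/y)$, where
\begin{equation}\label{mu}
\mu_{j}=j!\,\frac{d^{j}}{d\tau^{j}}\exp(\tau+c_{2}\tau^{2}+\ldots+c_{n}\tau^{n})\Big|_{\tau=0},\qquad c_{j}=\frac{2^{j-1}\av{B_{j}}}{\av{B}^{j}}.
\end{equation}
We now use Eq.~(\ref{CS}) in the variable $v=u/(2\av{B})$. For any fixed polynomial $q(v)=\sum_{j\leq n}q_{j}v^{j}$ and any
$Q\geq\max(q,0)$ with $Q^{2}$ convex,
\begin{equation}\label{hier}
\av{\stot}\sum_{j=0}^{n}q_{j}\mu_{j}\leq\Big(8\pi\av{B}\av{\sel}\int_{0}^{\infty}Q^{2}(v)\,dv\Big)^{1/2}+\Ot(1/y).
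\end{equation}
The choice $q=3-v$ returns the constant $18\pi$.

For $n=3$ we have $\mu_{0}=\mu_{1}=1$, $\mu_{2}=2+4c_{2}$ and $\mu_{3}=6+36c_{2}+36c_{3}$. Take $q=(9/2-v)^{3}$ and $Q=\max(q,0)$. Then
\[
\sum_{j}q_{j}\mu_{j}=\frac{411}{8}+18(c_{2}-2c_{3}),\qquad \int_{0}^{\infty}Q^{2}dv=\frac{(9/2)^{7}}{7}.
\]
Since $\frac{8}{7}(9/2)^{7}(8/411)^{2}<16.18$, we find
\begin{equation}\label{cubic}
\av{\stot}\Big[1+\frac{48}{137}(c_{2}-2c_{3})\Big]\leq\sqrt{16.18\,\pi\av{B}\av{\sel}}+\Ot(1/y).
\end{equation}
If $\av{B}\av{B_{2}}\geq4\av{B_{3}}$, the square bracket is at least 1. Equations (\ref{c1}) and (\ref{c2}) then hold with
$\beta=16.18\,\pi\av{B}+\Ot(1/y)$, and in particular
\begin{equation}\label{4045}
\av{\sinel}\leq4.045\,\pi\av{B}+\Ot(1/y).
\end{equation}
The distance from the constant of Eq.~(\ref{exp}) is reduced from $12.5\%$ to about $1.1\%$, with no input on $d\sigma/dt$ beyond the third order in $t$.

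Finally, let $n$ be odd and let the averaged cone be exponential to order $n$, that is $c_{2}=\ldots=c_{n}=0$. Then $\mu_{j}=j!$ and
$\sum q_{j}\mu_{j}=\int_{0}^{\infty}q\,e^{-v}dv$. We take $Q=e^{-v}$ and its Taylor polynomial at $v_{0}=n/4$,
\[
q(v)=e^{-v_{0}}\sum_{j=0}^{n}\frac{(v_{0}-v)^{j}}{j!}.
\]
The Taylor remainder is non-negative for odd $n$, so $q\leq Q$. Using
$\int_{0}^{\infty}(v_{0}-v)^{j}e^{-v}dv/j!=\sum_{r\leq j}(-1)^{j-r}v_{0}^{r}/r!$, we get
\[
\int_{0}^{\infty}q\,e^{-v}dv=e^{-v_{0}}\sum_{r\leq n,\ r\ \mathrm{odd}}\frac{v_{0}^{r}}{r!}\geq
\frac{1-e^{-2v_{0}}}{2}-e^{-v_{0}}\sum_{r\geq n+2}\frac{v_{0}^{r}}{r!}.
\]
The last sum is at most $4^{-n-2}e^{4v_{0}}$. As $e^{5/4}<4$, the subtracted term is at most $e^{-n/2}/16$, and the integral is at least
$\frac{1}{2}(1-\frac{9}{8}e^{-n/2})$. Equation (\ref{hier}) becomes
\begin{equation}\label{limit}
\av{\stot}^{2}\leq\frac{16\pi\av{B}\av{\sel}}{(1-\frac{9}{8}\,e^{-n/2})^{2}}+\Ot(1/y).
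\end{equation}
Here $n$ is fixed as $y\to\infty$, and the correction may depend on $n$. The limiting constant $16\pi$ cannot be lowered. Indeed, the amplitude
$f=i\sigma e^{bt/2}$ with $\sigma<8\pi b$ satisfies (i) by the argument given for Eq.~(\ref{ex1}). Multiplying $\sigma$ by nothing that depends on
energy, it has $B\to b$ and $\stot^{2}/(B\sel)\to16\pi$. Its coefficients $c_{j}$ are $\Ot(1/y)$, which is all that the derivation of
Eq.~(\ref{limit}) requires.

\section{Discussion}
Unitarity at a single energy restricts the slope of the imaginary part. Analyticity transfers this restriction to the slope of the differential
cross-section, at the price of an average over energy. The reason is that the average (\ref{av}) amounts to evaluating the amplitude at a complex
energy where its forward value is imaginary, and there the two slopes coincide. The MacDowell-Martin bound and the correlations of Ref.~[2] thereby
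become relations (\ref{main}), (\ref{c1}), (\ref{c2}) among observables. Within assumptions (i)--(iii) their constants are optimal, and neither the
averaging nor a condition on the forward crossing-odd real part can be removed.

These results give a precise form to the shadow picture advocated in Refs.~[2,\,6]. By Eq.~(\ref{c2}), the ratio $\av{\sinel}/\av{B}$ sets a lower
limit on the elastic fraction, and this limit rises with the ratio. Equations (\ref{cubic}) and (\ref{limit}) show that the limit lies close to the curve
obtained from Eq.~(\ref{exp}) whenever the cone is close to exponential at $t=0$. These are one-sided statements. They do not by themselves
imply that $\sel/\stot$ grows monotonically.

Some limitations should be kept in mind. Spin-flip amplitudes, which contribute to the \textit{pp} slope, have been neglected. Assumption (iii)
is not derived from field theory, and the examples of Section 3 are not claimed to satisfy crossing and unitarity in the $t$-channel. The
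coefficients of the power corrections depend on the amplitude, in particular on its values at $|\nu|=E_{0}$. We have not carried out a comparison with
data. For this purpose it is helpful that the kernel in Eq.~(\ref{sech}) has weight $1-(4/\pi)\arctan(1/\Lambda)$ in the range $y/\Lambda<E<\Lambda y$. More than
$98\%$ of it therefore lies within a factor of ten in $\sqrt{s}$ on either side of the centre, so that a window centred at a few hundred GeV
fits between the ISR and LHC energies.

\end{document}
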